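\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\CP}{\Diamond}

\begin{document}
\title[Anisotropy and lower bounds for symmetric spheres]{On the anisotropy and Stanley's lower bound for centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley proved in 1987 that every centrally symmetric simplicial $d$-polytope satisfies $g_j\geq\binom dj-\binom d{j-1}$ for $j\leq d/2$. For centrally symmetric simplicial spheres this has been known only for $j\leq2$. We prove it for every $j$ and every centrally symmetric $\Ff_2$-homology $(d-1)$-sphere with $d\geq16j^3$. We also show that in this range equality forces the sphere to contain the $(d-j)$-skeleton of the $d$-dimensional cross-polytope. In all dimensions, we prove the inequality for spheres that contain no large symmetric cross-polytope, and a weaker inequality for arbitrary centrally symmetric spheres. The main tool is an anisotropy theorem for Artinian reductions on which the involution acts.
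\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is the face ring of a simplicial sphere with a free involution. Such a sphere is called centrally symmetric, or \emph{cs}. The smallest example of dimension $d-1$ is the boundary of the $d$-dimensional cross-polytope, whose $h$-numbers are $\binom dj$.

Settling a conjecture of Bj\"orner, Stanley \cite{S87} showed that every cs simplicial $d$-polytope satisfies
\begin{equation}\label{eq:stanley}
g_j\ \geq\ \binom dj-\binom d{j-1}\qquad\text{for }1\leq j\leq d/2.
\end{equation}
His proof applies the hard Lefschetz theorem to an Artinian reduction that inherits the symmetry of the polytope. Whether \eqref{eq:stanley} holds for all cs spheres is the symmetric counterpart of the generalized lower bound conjecture; see \cite{Nov,KNNZ} for background. The case $j=1$ is elementary. The case $j=2$ was proved by Cruickshank, Jackson and Tanigawa \cite{CJT} using rigidity theory. Its equality cases were determined in \cite{KNNZ} for polytopes and very recently in \cite{Eq26} for spheres. To our knowledge, no case with $j\geq3$ was known.

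Without symmetry, the Lefschetz property for spheres is now available through the work of Adiprasito \cite{A18}, Papadakis and Petrotou \cite{PP20}, and their successors \cite{APP21,KX}. The proof in \cite{PP20} rests on the anisotropy of the generic Artinian reduction in characteristic $2$. This does not give \eqref{eq:stanley}, because the involution does not act linearly on a generic reduction. However, anisotropy does not need fully generic parameters. Fan \cite{Fan} showed that some of them can be specialized, and other specializations appear in \cite{LNS,Oba}. We follow this line and specialize the parameters so that the involution acts. Our computation is based on an identity of Karu, Larson and Stapledon \cite{KLS}. In place of Stanley's trace computation, we use its mod $2$ analogue from Smith theory.

Section \ref{sec:prelim} fixes notation and recalls the results that we need. In Section \ref{sec:aniso} we introduce a family of symmetric Artinian reductions. We prove anisotropy and a Lefschetz property for one of them, and show that for the others these properties can fail only along large cross-polytopes (Theorem \ref{thm:aniso}). Section \ref{sec:all} derives lower bounds that are valid in every dimension (Theorem \ref{thm:all}). In Section \ref{sec:large} we prove the main result: \emph{inequality \eqref{eq:stanley} holds for every cs $\Ff_2$-homology $(d-1)$-sphere with $d\geq16j^3$} (Theorem \ref{thm:main}). Thus for each $j$ the problem is settled in all but finitely many dimensions. We do not settle the remaining dimensions.

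\section{Preliminaries}\label{sec:prelim}
\subsection{Basic concepts}
A simplicial complex $\Delta$ is an \emph{$\Ff_2$-homology $(d-1)$-sphere} if it has dimension $d-1$ and the link of each face $\sigma$, including $\sigma=\emptyset$, has the $\Ff_2$-homology of $S^{d-1-|\sigma|}$. All triangulated spheres are of this kind. We write $h_i$ for the $h$-numbers of $\Delta$ and put $g_i=h_i-h_{i-1}$. The coefficient of $t^j$ in a power series $f$ is denoted $[t^j]f$.

Throughout, $\Delta$ is a \emph{cs} $\Ff_2$-homology $(d-1)$-sphere with $d\geq2$. This means that its vertex set is $V=\{\pm1,\dots,\pm n\}$, that $\iota:v\mapsto-v$ is an automorphism of $\Delta$, and that no set $\{v,-v\}$ is a face.

For $v\in V$ let $\bar v\in[n]$ be its absolute value, and for $\sigma\subset V$ let $\bar\sigma=\{\bar v:v\in\sigma\}$. A \emph{signing} of $T\subset[n]$ is a set $\sigma\subset V$ with $\bar\sigma=T$ and $|\sigma|=|T|$. The signings of $T$ are the facets of a complex $\CP_T$, the boundary of a $|T|$-dimensional cross-polytope.

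\begin{Def}
A set $T\subset[n]$ is \emph{full} if $\CP_T\subset\Delta$. We denote by $s(\Delta)$ the largest size of a full set.
\end{Def}
Subsets of full sets are full.

\subsection{Face rings and l.s.o.p.}\label{subsec:rings}
Let $\kk$ be an infinite field of characteristic $2$, and let $\kk[\Delta]$ be the face ring of $\Delta$, a quotient of $\kk[x_v:v\in V]$. Put $\xx_\sigma=\prod_{v\in\sigma}x_v$. We use the following standard facts (see \cite{BH98,S96}).

Linear forms $\Theta=(\theta_1,\dots,\theta_d)$ are a linear system of parameters (l.s.o.p.) exactly when, for each facet $\sigma$, the square matrix $M_\Theta(\sigma)$ of their coefficients on $\sigma$ is nonsingular. In this case $\Theta$ is a regular sequence. The quotient $A=\kk[\Delta]/(\Theta)$ is a Poincar\'e duality algebra with $\dim A_i=h_i$, and it is spanned by the monomials $\xx_\sigma$, $\sigma\in\Delta$.

Moreover, the ideal $x_vA$ is spanned by the $\xx_\sigma$ with $v\in\sigma\in\Delta$. Indeed, $x_vA$ is a quotient of the face ring of the star of $v$ modulo $\Theta$, and eliminating $x_v$ identifies the latter with an Artinian reduction of the face ring of the link of $v$.

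The hard Lefschetz theorem in characteristic $2$ has the following consequence. Here ``general'' means in a nonempty Zariski open set.

\begin{thm}[\cite{PP20}, see also {\cite[Theorem 1.2]{KX}}]\label{thm:HL}
For general linear forms $\theta_0,\dots,\theta_d$ and all $i\leq d/2$,
\[\dim\big(\kk[\Delta]/(\theta_0,\dots,\theta_d)\big)_i=g_i(\Delta).\]
\end{thm}

\subsection{The canonical function in characteristic 2}
Fix an l.s.o.p. $\Theta$. There is a linear isomorphism $\Psi:A_d\to\kk$ with $\Psi(\xx_\sigma)=1/\det M_\Theta(\sigma)$ for every facet $\sigma$. We also view $\Psi$ as a function on polynomials of degree $d$. Let $\langle m,p\rangle$ be the coefficient of a monomial $m$ in a polynomial $p$.

\begin{thm}[Karu--Larson--Stapledon {\cite[Theorem 1.1]{KLS}}]\label{thm:KLS}
For every monomial $f$ of degree $d$,
\[\Psi(f)=\sum_m\Psi(m)^2\,\langle m^2,\theta_1\cdots\theta_d f\rangle,\]
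where $m$ runs over the monomials of degree $d$.
\end{thm}
This identity refines the differential identities of \cite{PP20,KX}. In \cite{KLS} it is stated for the l.s.o.p. whose coefficients are independent variables. In that case the values of $\Psi$ on monomials are rational functions whose denominators are products of the determinants $\det M_\Theta(\sigma)$ of facets, and they specialize to the corresponding values for any l.s.o.p. \cite[Section 2]{LNS}. So the identity holds for every l.s.o.p.

For $u\in A_i$ and a form $p$ of degree $2(d-i)$, define
\[S_u(p)=\sum_{\deg m=d-i}\Psi(um)^2\,\langle m^2,p\rangle.\]
Monomials $m$ that are not supported on a face contribute zero. Hence $S_u$ is a $\kk$-linear function on $\kk[\Delta]_{2(d-i)}$. If $p$ has coefficients in $\Ff_2$, then $S_u(p)$ is a square in $\kk$.

\begin{lem}\label{lem:parseval}
If $u\in A_i$ and $f$ is a form of degree $d-2i$, then
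\[\Psi(u^2f)=S_u(\theta_1\cdots\theta_df).\]
\end{lem}
\begin{proof}
Both sides are linear in $f$ and additive in $u$, and both are multiplied by $\lambda^2$ when $u$ is multiplied by $\lambda\in\kk$. So we may take $u$ and $f$ to be monomials. Every square monomial occurring in $\theta_1\cdots\theta_du^2f$ then has the form $(um)^2$, and the claim is Theorem \ref{thm:KLS} for $u^2f$.
\end{proof}

\subsection{Vector spaces with an involution}
Let $M$ be a finite-dimensional $\kk$-vector space with a linear involution $\iota$. The operator $N=1+\iota$ satisfies $N^2=0$. Put
\[\tau(M)=\dim(\ker N/\operatorname{im}N),\]
the dimension of the Tate cohomology of $M$. If $\iota$ permutes a basis of $M$, then $\tau(M)$ is the number of fixed basis elements.

An equivariant exact sequence $0\to M'\to M\to M''\to0$ induces an exact triangle in the homology of $N$. Hence each of $\tau(M')$, $\tau(M)$, $\tau(M'')$ is at most the sum of the other two. This gives the following version of the Smith inequality.

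\begin{lem}\label{lem:smith}
Let $C_j\to\cdots\to C_0$ be an equivariant complex of such spaces, with $\tau(C_i)=0$ for all $i<j$. Then $\tau(C_j)\leq\sum_i\dim H_i(C)$.
\end{lem}
\begin{proof}
Let $Z_i$ and $B_i$ be the cycles and boundaries in $C_i$, with $B_{-1}=0$. For $i<j$ we have $\tau(Z_i)=\tau(B_{i-1})$, so $\tau(B_i)\leq\tau(H_i)+\tau(B_{i-1})$. Also $\tau(C_j)\leq\tau(H_j)+\tau(B_{j-1})$. Add these inequalities and use $\tau(H_i)\leq\dim H_i$.
\end{proof}

\section{Anisotropy of symmetric Artinian reductions}\label{sec:aniso}
Fix integers $1\leq j\leq d/2$ and $0\leq a\leq j$, and set
\[e=d+1-j.\]
Let $\kk$ be the field of rational functions over $\Ff_2$ in the variables
\[y_{i,v}\quad(1\leq i\leq a,\ v\in V),\qquad z_{i,c}\quad(0\leq i\leq d-2a,\ c\in[n]).\]
The involution acts $\kk$-linearly on $\kk[\Delta]$ by $\iota x_v=x_{-v}$. Put $X_c=x_c+x_{-c}$ for $c\in[n]$, and
\[\eta_i=\sum_{v\in V}y_{i,v}x_v,\qquad\zeta_i=\sum_{c\in[n]}z_{i,c}X_c.\]
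We take
\[\Theta=(\eta_1,\iota\eta_1,\dots,\eta_a,\iota\eta_a,\zeta_1,\dots,\zeta_{d-2a}),\qquad\omega=\zeta_0.\]
No facet $\sigma$ contains an antipodal pair, so the entries of $M_\Theta(\sigma)$ are distinct variables. Thus $\Theta$ is an l.s.o.p. Let $A=\kk[\Delta]/(\Theta)$.

For $u\in A_{j-1}$ and $\sigma\subset V$ with $|\sigma|=e$, we write
\[u(\sigma)=\Psi(u\xx_\sigma).\]
This is zero unless $\sigma\in\Delta$. By Poincar\'e duality, $u$ is determined by these values.

\begin{prop}\label{prop:cube}
Let $u\in A_{j-1}$ satisfy $\omega u^2=0$. Let $\rho$ be a signing of a set of size $d+1-2j+a$, and let $J\subset[n]\setminus\bar\rho$ have size $j-a$. Then
\[\sum_{\pi}u(\rho\cup\pi)=0,\]
where $\pi$ runs over the signings of $J$.
\end{prop}
\begin{proof}
Write $\rho=\{v_0,\dots,v_a\}\cup\rho'$ with $|\rho'|=d-2j$. Lemma \ref{lem:parseval} gives
\begin{equation}\label{eq:zero}
0=\Psi(u^2\omega x_{v_0}\xx_{\rho'})=S_u\Big(x_{v_0}\xx_{\rho'}\prod_{i=1}^a(\eta_i\cdot\iota\eta_i)\prod_{i=0}^{d-2a}\zeta_i\Big).
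\end{equation}
Since $x_vx_{-v}=0$ in $\kk[\Delta]$, we have
\[\eta_i\cdot\iota\eta_i=\sum_{\{v,w\}\subset V,\ v\neq w}y_{i,v}y_{i,w}\,(x_vx_{-w}+x_{-v}x_w).\]
So the argument of $S_u$ in \eqref{eq:zero} has the form $\sum_\mu\mu\,p_\mu$, where the $\mu$ are distinct squarefree monomials in the variables $y$ and $z$, and $p_\mu\in\Ff_2[\Delta]$. Each $S_u(p_\mu)$ is a square, and the $\mu$ are linearly independent over the subfield of squares of $\kk$. Therefore $S_u(p_\mu)=0$ for every $\mu$.

We choose $\mu$ as follows. From $\eta_i\cdot\iota\eta_i$ take $y_{i,v_{i-1}}y_{i,-v_i}$. From the $d+1-2a$ factors $\zeta_i$ take variables $z_{i,c}$ so that $c=\bar v$ occurs once for each $v\in\{v_a\}\cup\rho'$, and each $c\in J$ occurs twice. The count is right, since $1+(d-2j)+2(j-a)=d+1-2a$. Then
\[p_\mu=x_{v_0}\prod_{i=1}^a(x_{v_{i-1}}x_{v_i}+x_{-v_{i-1}}x_{-v_i})\cdot X_{\bar v_a}\cdot\prod_{v\in\rho'}x_vX_{\bar v}\cdot\prod_{c\in J}X_c^2.\]
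Multiplying out from the left and using $x_vx_{-v}=0$, we find
\[p_\mu=\xx_\rho^2\prod_{c\in J}(x_c^2+x_{-c}^2)=\sum_\pi\xx_{\rho\cup\pi}^2.\]
Hence $0=S_u(p_\mu)=\big(\sum_\pi u(\rho\cup\pi)\big)^2$.
\end{proof}

The signings of a set $S$ form a cube $\{0,1\}^S$. Proposition \ref{prop:cube} says that, for $|S|=e$, the function $u$ sums to zero on each $(j-a)$-dimensional subcube. The next lemma is a basic property of Reed--Muller codes.

\begin{lem}\label{lem:RM}
Let $0\leq b\leq|S|$, and let $f:\{0,1\}^S\to\kk$ be a nonzero function that sums to zero on every $b$-dimensional subcube. Then there is $I\subset S$ with $|I|<b$ such that every point of $\{0,1\}^{S\setminus I}$ extends to a point at which $f\neq0$.
\end{lem}
\begin{proof}
Write $f(\varepsilon)=\sum_{I\subset S}f_I\prod_{c\in I}\varepsilon_c$, and choose $I$ maximal under inclusion with $f_I\neq0$. Since $\kk$ has characteristic $2$, the sum of $f$ over any subcube with free coordinates $I$ equals $f_I$. So $f$ does not vanish identically on any such subcube. If $|I|\geq b$, such a subcube is a disjoint union of $b$-dimensional subcubes, which gives the contradiction $f_I=0$.
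\end{proof}

\begin{thm}\label{thm:aniso}
Let $u\in A_{j-1}$ satisfy $\omega u^2=0$.
\begin{enumerate}[\rm(a)]
\item If $a=j$, then $u=0$.
\item If $u(\sigma)\neq0$, then every $c\in\bar\sigma$ lies in a full set of size $d+2-2j+a$.
\end{enumerate}
In particular, if $a=j$ or $s(\Delta)\leq d+1-2j+a$, then $\omega u^2\neq0$ for every nonzero $u\in A_{j-1}$, and $\cdot\,\omega:A_{j-1}\to A_j$ is injective.
\end{thm}
\begin{proof}
Part (a) is Proposition \ref{prop:cube} with $J=\emptyset$.

For (b), let $w\in\sigma$ with $\bar w=c$, and put $S=\bar\sigma\setminus\{c\}$. Then $|S|=d-j\geq j-a$. The function $\pi\mapsto u(\{w\}\cup\pi)$ on the signings of $S$ is nonzero, and by Proposition \ref{prop:cube} it satisfies the hypothesis of Lemma \ref{lem:RM} with $b=j-a$. We obtain $I\subset S$ with $|I|\leq j-a-1$ such that $\{w\}\cup\pi\in\Delta$ for every signing $\pi$ of $S\setminus I$. Applying $\iota$, we see that the same holds for $-w$. Thus $\bar\sigma\setminus I$ is full. It contains $c$ and has at least $e-(j-a-1)=d+2-2j+a$ elements.
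\end{proof}

\begin{rem*}
Some hypothesis is needed when $a<j$. For example, if $\Delta=\CP_{[d]}$ and $a=0$, then $\omega=0$ in $A$.
\end{rem*}

\section{Lower bounds in all dimensions}\label{sec:all}
We keep the notation of Section \ref{sec:aniso} and put
\[K=\ker(\cdot\,\omega:A_{j-1}\to A_j).\]
As in \cite{S87}, the source of the lower bounds is that $\iota$ fixes no nonzero monomial of positive degree in $\kk[\Delta]$.

\begin{prop}\label{prop:tate}
$g_j(\Delta)\geq[t^j](1+t^2)^a(1+t)^{d+1-2a}-2\dim K$.
\end{prop}
\begin{proof}
Let $U$ be a vector space with one basis vector for each of the $d+1$ forms $\Theta,\omega$. Let $\iota$ permute this basis as it permutes the forms, so that there are $a$ transposed pairs and $d+1-2a$ fixed vectors. The degree $j$ part of the Koszul complex of $\Theta,\omega$ on $\kk[\Delta]$ is an equivariant complex with terms
\[C_i=\textstyle\bigwedge^iU\otimes\kk[\Delta]_{j-i},\qquad0\leq i\leq j.\]
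As $\Theta$ is a regular sequence, $H_0(C)\cong A_j/\omega A_{j-1}$, $H_1(C)\cong K$, and the other homology groups vanish. Hence $\sum_i\dim H_i(C)=g_j+2\dim K$.

In characteristic $2$, the involution permutes the standard basis of $C_i$. For $i<j$ it has no fixed basis element, because the support of an $\iota$-invariant monomial of positive degree contains an antipodal pair. So $\tau(C_i)=0$ for $i<j$. The fixed basis elements of $C_j=\bigwedge^jU$ correspond to the invariant $j$-subsets of the basis of $U$, and there are $[t^j](1+t^2)^a(1+t)^{d+1-2a}$ of them. Now apply Lemma \ref{lem:smith}.
\end{proof}

\begin{thm}\label{thm:all}
Let $\Delta$ be a cs $\Ff_2$-homology $(d-1)$-sphere, and let $1\leq j\leq d/2$.
\begin{enumerate}[\rm(a)]
\item We always have $g_j(\Delta)\geq[t^j](1+t^2)^j(1+t)^{d+1-2j}$.
\item If $0\leq a\leq j$ and $s(\Delta)\leq d+1-2j+a$, then
\[g_j(\Delta)\geq[t^j](1+t^2)^a(1+t)^{d+1-2a}.\]
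\item If $s(\Delta)\leq d+2-2j$, then $g_j(\Delta)\geq\binom dj-\binom d{j-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
In (a), where we take $a=j$, and in (b), Theorem \ref{thm:aniso} gives $K=0$. So both follow from Proposition \ref{prop:tate}. Taking $a=1$ in (b), we get
\[g_j\geq\binom{d-1}j+\binom{d-1}{j-2}\geq\binom{d-1}j-\binom{d-1}{j-2}=\binom dj-\binom d{j-1},\]
which proves (c).
\end{proof}

The bound in (a) is at least $\binom{d+1-2j}j$, so it is asymptotically equal to the right side of \eqref{eq:stanley} when $j=o(\sqrt d)$. It is also at least $\binom j{\lfloor j/2\rfloor}$, so it is exponential in $j$ up to the middle degree.

\section{Stanley's inequality for spheres of large dimension}\label{sec:large}
\begin{thm}\label{thm:main}
Let $j\geq1$ and $d\geq16j^3$. Then every cs $\Ff_2$-homology $(d-1)$-sphere $\Delta$ satisfies
\[g_j(\Delta)\geq\binom dj-\binom d{j-1}.\]
If equality holds, then $\Delta$ contains the $(d-j)$-skeleton of $\CP_H$ for some $H\subset[n]$ with $|H|=d$, and $g_i(\Delta)=\binom di-\binom d{i-1}$ for all $j\leq i\leq d/2$.
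\end{thm}

For the proof we use the reduction of Section \ref{sec:aniso} with $a=0$, so that all forms are invariant. The kernel $K$ may now be nonzero. Define
\[H=\bigcup\{\bar\sigma:\ u(\sigma)\neq0\text{ for some }u\in K\}\subset[n].\]
If $H$ is small, we bound $\dim K$ and apply Proposition \ref{prop:tate}. If $H$ is large, we find a subcomplex of $\Delta$ that already accounts for more than the required lower bound. The first case needs no assumption beyond $j\leq d/2$.

\begin{prop}\label{prop:small}
If $|H|\leq d$, then $g_j(\Delta)\geq\binom dj-\binom d{j-1}$. If equality holds, then $|H|=d$ and every $e$-subset of $H$ is full.
\end{prop}
\begin{proof}
Let $u\in K$ and $\bar v\notin H$. Then $u(\sigma)=0$ whenever $v\in\sigma$. The corresponding monomials $\xx_\sigma$ span $(x_vA)_e$ by Subsection \ref{subsec:rings}, so $x_vu=0$ by Poincar\'e duality. The relations $\zeta_iu=0$ in $A$ therefore read
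\[\sum_{c\in H}z_{i,c}\,X_cu=0\qquad(1\leq i\leq d).\]
The matrix of this system has rank $|H|$, so $X_cu=0$ for all $c$. Consequently $u(\sigma)$ does not change when one vertex of a signing $\sigma$ is replaced by its antipode. Thus $u(\sigma)$ depends only on $\bar\sigma$, and it vanishes unless $\bar\sigma$ is a full subset of $H$. This shows that
\begin{equation}\label{eq:dimK}
\dim K\leq\#\{\text{full $e$-subsets of }H\}\leq\binom de=\binom d{j-1}.
\end{equation}
By Proposition \ref{prop:tate},
\[g_j(\Delta)\geq\binom{d+1}j-2\binom d{j-1}=\binom dj-\binom d{j-1}.\]
Equality here forces equality throughout \eqref{eq:dimK}, which gives the last assertion.
\end{proof}

For the second case we need to know that large full sets overlap heavily. The proof is the usual homological argument for the Borsuk--Ulam theorem.

\begin{lem}\label{lem:overlap}
If $T$ and $T'$ are full, then $|T'\setminus T|\leq d-|T|$.
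\end{lem}
\begin{proof}
Put $m=d-|T|$, and let $Z$ be the subcomplex of $\Delta$ induced on the vertices $v$ with $\bar v\notin T$. The subcomplex induced on the other vertices is $\CP_T$. By Alexander duality, $\widetilde H_i(Z;\Ff_2)=0$ for all $i\geq m$.

Suppose that $|T'\setminus T|>m$. After relabelling, $\CP_{[m+1]}\subset Z$. We work with $\Ff_2$-chains of $Z$ and the operator $N=1+\iota$. For $0\leq i\leq m$ let $c_i$ be the sum of the faces $\pi\cup\{i+1\}$, where $\pi$ runs over the signings of $[i]$. Then $c_0$ is a single vertex, and $\partial c_i=Nc_{i-1}$ for $i\geq1$. We extend this sequence to all $i$: for $i\geq m$ the chain $Nc_i$ is a reduced cycle, so it equals $\partial c_{i+1}$ for some $c_{i+1}$. Of course $c_i=0$ for $i\geq d$.

Since $\iota$ acts freely on nonempty faces, $\ker N=\operatorname{im}N$ on chains. We claim that there are $i$-chains $b_i$ with $c_i=Nb_i+\partial b_{i+1}$ for all $i\geq0$. Take $b_i=0$ for $i\geq d$. If the equation holds for $i+1$, then
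\[N(c_i+\partial b_{i+1})=\partial(c_{i+1}+Nb_{i+1})=\partial\partial b_{i+2}=0,\]
so $b_i$ exists. For $i=0$ we conclude that $c_0=Nb_0+\partial b_1$ has an even number of vertices, a contradiction.
\end{proof}

\begin{prop}\label{prop:large}
If $|H|\geq d+1$ and $d\geq16j^3$, then $g_j(\Delta)>\binom dj-\binom d{j-1}$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:aniso}(b), each $c\in H$ lies in a full set $F_c$ of size $d+2-2j$. Let $T$ be one of these sets, and choose $H_0\subset H\setminus T$ with $|H_0|=2j-1$. By Lemma \ref{lem:overlap},
\[1\leq|F_c\setminus T|\leq2j-2\qquad\text{for }c\in H_0.\]
In particular $j\geq2$. Put
\[q=4j-4,\qquad r=d-q.\]
Then $|F_c\cap T|\geq r$, and we choose $T_c\subset F_c\cap T$ of size $r$. Consider the subcomplex
\[Y=\CP_T\ \cup\bigcup_{w:\ \bar w\in H_0}\{w\}*\CP_{T_{\bar w}}\ \subset\ \Delta.\]
It is obtained by attaching $4j-2=q+2$ cones to $\CP_T$, with no edges between their apexes. So there is an exact sequence
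\[0\to\bigoplus_{\bar w\in H_0}x_w\,\kk[\{w\}*\CP_{T_{\bar w}}]\to\kk[Y]\to\kk[\CP_T]\to0.\]
The summands on the left are Cohen--Macaulay of Krull dimension $r+1$. The ring on the right is Cohen--Macaulay of Krull dimension $|T|=r+2j-2>r+1$. Hence $\kk[Y]$ has depth at least $r+1$, and its Hilbert series is
\[\Big(\frac{1+t}{1-t}\Big)^{r+2j-2}+(q+2)\,\frac t{1-t}\Big(\frac{1+t}{1-t}\Big)^r.\]

Take $d+1$ general linear forms. The first $r+1$ of them are a regular sequence on $\kk[Y]$. The quotient $Q$ of $\kk[Y]$ by these has Hilbert series $(1+t)^rb(t)$, where
\[b(t)=\sum_{i\geq0}b_it^i=\frac{(1+t)^{2j-2}}{(1-t)^{2j-3}}+(q+2)t.\]
Factoring out the remaining $q$ forms lowers $\dim Q_j$ by at most $q\dim Q_{j-1}$. Since $\kk[Y]$ is a quotient of $\kk[\Delta]$, Theorem \ref{thm:HL} gives
\[g_j(\Delta)\geq[t^j](1+t)^r(1-qt)b(t).\]
Therefore
\begin{equation}\label{eq:diff}
g_j(\Delta)-\binom dj+\binom d{j-1}\ \geq\ \sum_{i=0}^jE_i\binom r{j-i},
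\end{equation}
where $\sum_iE_it^i=(1-qt)b(t)-(1-t)(1+t)^q$.

It remains to show that the right side of \eqref{eq:diff} is positive. We have $b_0=1$ and $b_1=2q+1$, so $E_0=0$ and $E_1=2$. Let $i\geq2$. As $(2j-2)+(2j-3)=q-1$, the number $b_i$ lies between the coefficients of $t^i$ in $(1+t)^{q-1}$ and in $(1-t)^{-(q-1)}$. Hence
\[[t^i](1-t)(1+t)^q=[t^i](1-t^2)(1+t)^{q-1}\leq\binom{q-1}i\leq b_i\leq q^i.\]
It follows that
\[E_i\geq-qb_{i-1}\geq-(2q+1)q^{i-1}\qquad(i\geq2).\]
Now set
\[\xi=\frac{q(j-1)}{r-j+2}=\frac{4(j-1)^2}{d-5j+6}.\]
Comparing consecutive binomial coefficients gives $q^{i-1}\binom r{j-i}\leq\xi^{i-1}\binom r{j-1}$ for $1\leq i\leq j$. Moreover,
\[d\geq16j^3>16j^3-42j^2+41j-16=2(j-1)^2(8j-5)+5j-6,\]
and since $2q+3=8j-5$, this says that $(2q+3)\xi<2$. In particular $\xi<1$, and the right side of \eqref{eq:diff} is at least
\[\binom r{j-1}\Big(2-\frac{(2q+1)\xi}{1-\xi}\Big)=\binom r{j-1}\,\frac{2-(2q+3)\xi}{1-\xi}>0.\qedhere\]
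\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from Propositions \ref{prop:small} and \ref{prop:large}. Suppose that equality holds. By the same propositions, $|H|=d$ and every subset of $H$ of size $d+1-j$ is full. That is, $\Delta$ contains the $(d-j)$-skeleton of $\CP_H$.

Let $B$ be the quotient of $\kk[\Delta]$ by $d+1$ general linear forms, and let $L\subset B$ be the ideal generated by the $x_v$ with $\bar v\notin H$. In degrees at most $d/2$, the ring $B/L$ agrees with the quotient of $\kk[\CP_H]$ by $d+1$ general linear forms. Applying Theorem \ref{thm:HL} to $\Delta$ and to $\CP_H$, we get
\[\dim L_i=g_i(\Delta)-\binom di+\binom d{i-1}\qquad(i\leq d/2).\]
So $L_j=0$. Since $L$ is generated in degree one, $L_i=0$ for all $i\geq j$.
\end{proof}

\begin{rem*}
By Theorem \ref{thm:all}(c), Theorem \ref{thm:main} and \cite{CJT}, inequality \eqref{eq:stanley} for cs $\Ff_2$-homology spheres remains undecided only when $j\geq3$, $2j\leq d<16j^3$ and $s(\Delta)\geq d+3-2j$. The assumption $d\geq16j^3$ was used only in Proposition \ref{prop:large}.
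\end{rem*}

\end{document}
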